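\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\Bin}{\operatorname{Bin}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\title[Short Proofs for the Cardinality of the Smith Set]{Short Proofs for the Cardinality of the Smith Set\\ Under Impartial Culture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix $\ell\ge2$, and let $m=2\ell-1$ voters rank $n$ alternatives independently and uniformly at random. Berchenko and Liu recently proved that the Smith set contains every alternative with probability $1-\Theta_\ell(n^{-(\ell-1)/\ell})$. Their proof relies on Harper's isoperimetric theorem for Hamming graphs and on Sauermann's asymptotic formula for the probability of a Condorcet winner.

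We give a short proof that uses neither. Small dominating sets are handled by cutting the election into independent smaller elections, and dominating sets of linear size are excluded by one Condorcet cycle on three blocks of alternatives. We also give self-contained proofs of the other four theorems of Berchenko and Liu. Their formula for the exponential base of the probability that the Smith set has $s$ elements is obtained for every $3\le s\le n-1$.
\end{abstract}

\maketitle

\section{Introduction}

Majority rule need not single out a best alternative, because pairwise majorities can form cycles. The Smith set~\cite{Smith} is a standard substitute for a winner in that situation. Suppose that an odd number of voters rank the alternatives $[n]=\{1,\dots,n\}$. We say that $i$ \emph{defeats} $k$, and write $i\to k$, if most voters prefer $i$ to $k$. These arcs form the \emph{majority tournament}.

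\begin{definition}
A nonempty set $D\subseteq[n]$ is \emph{dominating} if each of its members defeats each nonmember. Equivalently, $D$ contains every alternative that defeats some member of $D$.
\end{definition}

Of two dominating sets one contains the other, since otherwise two alternatives would defeat each other.

\begin{definition}
The \emph{Smith set} is the dominating set contained in all the others.
\end{definition}

When the Smith set has one element, that element is the \emph{Condorcet winner}. At the other extreme, the Smith set is $[n]$ exactly when the tournament is strongly connected. For $n\ge3$ this is equivalent to having a Hamiltonian cycle, by Camion's theorem~\cite{Camion}.

\subsection{The Random Model and Earlier Work}
Under \emph{impartial culture} the rankings are independent and uniformly random. Let $S_{m,n}$ be the resulting Smith set, where the number of voters $m=2\ell-1\ge3$ is fixed and $n$ grows.

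Garman and Kamien~\cite{GK} conjectured that a Condorcet winner becomes unlikely in this regime. May~\cite{May} proved this, and Sauermann~\cite{Sauermann} found the asymptotic probability. Bell~\cite{Bell} showed that a Hamiltonian cycle is likely in the different regime of many voters. For fixed $m$, Berchenko and Liu~\cite{BL} estimated $\P(|S_{m,n}|=s)$ and settled conjectures of Liu, Long, Shi, Su and Xiao~\cite{LLSSX}. Their work culminates in the order of the probability that there is no Hamiltonian cycle, and theirs is the only earlier proof of this result that we know. The purpose of this paper is to simplify it.

\subsection{Main Results}
The five theorems below are those of~\cite[Section~1.2]{BL}, in the same order and with ranges at least as wide. The main one is Theorem~\ref{thm:ham}. Put
\[
\beta=\frac{\ell-1}{\ell},\qquad \gamma=\frac m\ell=1+\beta,\qquad
\sigma_\ell(\mathbf w)=\sum_{J\subseteq[m],\,|J|=\ell}\ \prod_{j\in J}w_j,
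\]
and
\[
c_\ell=\int_{[0,\infty)^m}e^{-\sigma_\ell(\mathbf w)}\,\d\mathbf w,\qquad
K_\ell=\binom m\ell^{\gamma}c_\ell,\qquad
\lambda_\ell=e^{1+\gamma}K_\ell .
\]
These constants are finite (Section~\ref{sec:finite}), and $\lambda_\ell$ is the constant of~\cite{BL}.

\begin{theorem}\label{thm:small}
If $1\le s\le n/2$, then $\P(|S_{m,n}|=s)$ and $\P(|S_{m,n}|=n-s)$ are both at most $\lambda_\ell^s(s/n)^{\beta s}$.
\end{theorem}

For fixed $s$ this has the right order.

\begin{theorem}\label{thm:fixed}
If $s=1$ or $s\ge3$ is fixed, then $\P(|S_{m,n}|=s)=\Theta_{\ell,s}(n^{-\beta s})$.
\end{theorem}

To describe sets of linear size, define for $0<\alpha<1$
\[
\zeta_\ell(\alpha)=\sup_{0<p<1,\ r\in\{0,\dots,\ell-1\}}
\P\bigl(\Bin(m,p)\le r\bigr)^{\alpha}\,\P\bigl(\Bin(m,p)\ge r+\ell\bigr)^{1-\alpha}.
\]
This is the function of~\cite{BL}, because $\P(\Bin(m,p)\ge r+\ell)=\P(\Bin(m,1-p)\le \ell-1-r)$.

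\begin{theorem}\label{thm:upper}
There is $C_\ell>0$ such that, for all $n$ large in terms of $\ell$ and all $1\le s\le n-1$,
\[
\P(|S_{m,n}|=s)\le\binom ns\Bigl(\zeta_\ell(s/n)+C_\ell n^{-1/(m+1)}\Bigr)^n .
\]
\end{theorem}

\begin{theorem}[Main theorem]\label{thm:ham}
The majority tournament has a Hamiltonian cycle with probability $1-\Theta_\ell(n^{-(\ell-1)/\ell})$.
\end{theorem}

In~\cite{BL}, Theorem~\ref{thm:ham} is deduced from Theorems~\ref{thm:small} and~\ref{thm:upper}. That route needs a discretization, Harper's isoperimetric theorem~\cite{Harper}, and a case analysis comparing $\zeta_\ell$ with the entropy function. We replace all three by the following observation. With overwhelming probability there is a single arc that forms a directed triangle with almost every alternative, and no dominating set can separate those alternatives. Thus Theorem~\ref{thm:upper} is not needed for Theorem~\ref{thm:ham}.

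\begin{theorem}\label{thm:lower}
For all $3\le s\le n-1$ we have $\P(|S_{m,n}|=s)\ge n^{-3m}\binom ns\zeta_\ell(s/n)^n$. Consequently, uniformly in this range,
\[
\left(\frac{\P(|S_{m,n}|=s)}{\binom ns}\right)^{1/n}=\zeta_\ell(s/n)+O_\ell\bigl(n^{-1/(m+1)}\bigr).
\]
\end{theorem}

The second assertion is proved in~\cite{BL} for $s\ge n/\sqrt{\ln n}$, using Theorem~\ref{thm:ham}, a covering by rectangles and concentration estimates. Here it comes from inserting three alternatives into the rankings.

Several ingredients are borrowed. The score model and, up to its constant, Lemma~\ref{lem:one} are in~\cite{Sauermann}. From~\cite{BL} we take the reversal symmetry, the grid in Section~\ref{sec:upper} and the threshold event in Section~\ref{sec:lower}. That paper also uses a three-block Condorcet cycle, to exhibit one Hamiltonian profile of each fixed size. Cyclically arranged alternatives in the score model are used for another purpose in~\cite{LQWX}, and summing over the size of a dominating set goes back to Moon and Moser~\cite{MM}. The inequality behind Theorem~\ref{thm:upper} is a form of Harper's theorem, and we include a direct proof of it.

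Section~\ref{sec:block} proves Theorems~\ref{thm:small} and~\ref{thm:fixed}, Section~\ref{sec:linear} proves Theorems~\ref{thm:upper} and~\ref{thm:lower}, and Section~\ref{sec:ham} proves Theorem~\ref{thm:ham}. Section~\ref{sec:lemmas} contains two deferred proofs. A reader interested only in the main theorem can skip Sections~\ref{sec:linear} and~\ref{sec:iso}.

\subsection{Notation}
Implicit constants depend only on their subscripts. We generate the rankings from independent uniform \emph{score vectors} $\mathbf X_1,\dots,\mathbf X_n\in[0,1)^m$, with voter $j$ preferring $i$ to $k$ when $X_{ij}<X_{kj}$. Ties have probability zero and are ignored.

Let $\mathcal D_s$ be the event that $[s]$ is dominating, and let $d_s$ be the probability that some dominating set has size $s$. For $1\le s\le n-1$,
\begin{equation}\label{eq:basic}
\P(|S_{m,n}|=s)\le d_s\le\binom ns\P(\mathcal D_s),\qquad d_s=d_{n-s}.
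\end{equation}
The last identity holds because reversing all rankings replaces each proper dominating set by its complement.

Disjoint sets of alternatives $A,B,C$ are \emph{cyclic} if the voters rank them as follows:
\begin{equation}\label{eq:cycle}
\begin{array}{ll}
\text{voter }1: & B\succ C\succ A,\\
\text{voters }2,\dots,\ell: & A\succ B\succ C,\\
\text{voters }\ell+1,\dots,m: & C\succ A\succ B.
\end{array}
\end{equation}
Here $A\succ B$ means that all of $A$ is preferred to all of $B$. The order inside each set, and the positions of any other alternatives, are arbitrary.

\begin{lemma}\label{lem:cycle}
If $A,B,C$ are nonempty and cyclic, then a dominating set that meets $A\cup B\cup C$ contains it.
\end{lemma}

\begin{proof}
Each of $A\succ B$, $B\succ C$ and $C\succ A$ has the support of at least $\ell$ voters. So a dominating set contains $A$ if it meets $B$, contains $C$ if it meets $A$, and contains $B$ if it meets $C$.
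\end{proof}

\section{A Bound from Independent Elections}\label{sec:block}
In this section we reduce Theorem~\ref{thm:small} to an estimate for one alternative, and then prove Theorem~\ref{thm:fixed} by writing down a suitable event.

\subsection{Proof of Theorem~\ref{thm:small}}
Let $q_k$ be the probability that a given alternative defeats $k-1$ given others.

\begin{lemma}\label{lem:one}
For $k\ge2$ we have $q_k\le K_\ell(k-1)^{-\gamma}$.
\end{lemma}

\begin{proof}
Condition on the score vector $\mathbf x$ of the given alternative. Each rival independently defeats it with probability at least $\prod_{j\in J}x_j$ for every $\ell$-set $J\subseteq[m]$, hence with probability at least the average $\sigma_\ell(\mathbf x)/\binom m\ell$. Since $\sigma_\ell$ is homogeneous of degree $\ell$,
\[
q_k\le\int_{[0,\infty)^m}\exp\Bigl(-\frac{k-1}{\binom m\ell}\,\sigma_\ell(\mathbf x)\Bigr)\d\mathbf x=K_\ell(k-1)^{-\gamma}.\qedhere
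\]
\end{proof}

Let $1\le s\le n/2$ and $k=\lfloor n/s\rfloor$. Fix $s$ disjoint groups of $k$ alternatives, each containing exactly one member of $[s]$. If $[s]$ is dominating, each of its members defeats the rest of its own group. These $s$ events are independent, so $\P(\mathcal D_s)\le q_k^s$.

If $k\ge3$, then $k-1\ge(k+1)/2>n/(2s)$. Hence \eqref{eq:basic} and $\binom ns\le(en/s)^s$ give
\begin{equation}\label{eq:small}
d_s=d_{n-s}\le\left(\frac{en}{s}\,K_\ell\Bigl(\frac{2s}{n}\Bigr)^{\gamma}\right)^s\le\Bigl(\lambda_\ell(s/n)^\beta\Bigr)^s .
\end{equation}
If $k=2$, the final bound in \eqref{eq:small} holds because it exceeds $1$. Indeed, $s/n>1/3$, while $K_\ell\ge q_2=1/2$ gives $\lambda_\ell>3$. This proves Theorem~\ref{thm:small}.

\subsection{Proof of Theorem~\ref{thm:fixed}}
Only the lower bound remains. Fix a profile of rankings of $[s]$ whose Smith set is $[s]$. One exists trivially for $s=1$, and by Lemma~\ref{lem:cycle} for $s\ge3$.

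Put $t=n^{-1/\ell}$. Suppose that $\mathbf X_1,\dots,\mathbf X_s$ lie in $[0,t]^m$ and induce the chosen profile, and that every other alternative has at least $\ell$ scores above $t$. Then $S_{m,n}=[s]$. An alternative violates the last condition only if some $\ell$ of its scores are at most $t$, which has probability at most $\binom m\ell/n$. Therefore, for large $n$,
\[
\P(|S_{m,n}|=s)\ge\binom ns\frac{t^{ms}}{(s!)^m}\left(1-\frac1n\binom m\ell\right)^{n}=\Omega_{\ell,s}(n^{s-\gamma s})=\Omega_{\ell,s}(n^{-\beta s}).
\]
This proves Theorem~\ref{thm:fixed}.

\section{The Exponential Base}\label{sec:linear}
In this section we prove Theorems~\ref{thm:upper} and~\ref{thm:lower}. Neither is used elsewhere. Write $\alpha=s/n$.

\subsection{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}
Call an integer-valued function on a product of finite totally ordered sets \emph{admissible} if increasing one coordinate, by any amount, increases the function by $0$ or $1$. Minima and maxima of admissible functions are admissible. The next lemma is proved in Section~\ref{sec:iso}.

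\begin{lemma}\label{lem:iso}
Let $0<\alpha<1$. For every admissible function $f$ of $m$ independent random variables,
\[
\P(f\le0)^\alpha\,\P(f\ge\ell)^{1-\alpha}\le\zeta_\ell(\alpha).
\]
\end{lemma}

Let $L=\lceil n^{1/(m+1)}\rceil$, and let $\mathbf Y_i=\lfloor L\mathbf X_i\rfloor$, rounded coordinatewise. For each nonempty $U\subseteq\{0,\dots,L-1\}^m$, the function
\[
f_U(\mathbf y)=\min_{\mathbf u\in U}|\{j:u_j<y_j\}|
\]
is admissible on $\{0,\dots,L\}^m$. On $\mathcal D_s$, the choice $U=\{\mathbf Y_1,\dots,\mathbf Y_s\}$ gives
\begin{equation}\label{eq:grid}
f_U(\mathbf Y_i)=0\quad(i\le s),\qquad f_U(\mathbf Y_i+(1,\dots,1))\ge\ell\quad(i>s).
\end{equation}
The $n$ arguments of $f_U$ in \eqref{eq:grid} are independent, and the law of each is at most $(1+1/L)^m$ times the uniform law on $\{0,\dots,L\}^m$. So, for fixed $U$, Lemma~\ref{lem:iso} bounds the probability of \eqref{eq:grid} by $(1+1/L)^{mn}\zeta_\ell(\alpha)^n$. Summing over $U$,
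\[
\P(\mathcal D_s)\le2^{L^m}(1+1/L)^{mn}\zeta_\ell(\alpha)^n
\le\Bigl(\zeta_\ell(\alpha)\exp\bigl((2^m+m)n^{-1/(m+1)}\bigr)\Bigr)^n .
\]
Theorem~\ref{thm:upper} follows from \eqref{eq:basic} and $\zeta_\ell(\alpha)\le1$.

\subsection{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}
Write $a,b,c$ for the alternatives $1,2,3$, and call the others \emph{old}. Fix $0<p<1$ and $0\le r\le\ell-1$. Call a score \emph{bad} if it exceeds $1-p$, and \emph{good} otherwise. Let $\mathcal T$ be the event that each old member of $[s]$ has at most $r$ bad scores and each alternative outside $[s]$ has at least $r+\ell$. Then
\[
\P(\mathcal T)=\P(\Bin(m,p)\le r)^{s-3}\,\P(\Bin(m,p)\ge r+\ell)^{n-s}.
\]

On $\mathcal T$, extend the rankings of the old alternatives as follows. The voters order $a,b,c$ so that $\{a\},\{b\},\{c\}$ are cyclic. Each voter places those of the three that precede $b$ at the very top, and the rest between the good and the bad scores.

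In this extension $[s]$ is dominating. Indeed, an outside alternative has a bad score from at least $r+\ell$ voters. All of them prefer $a,b,c$ to it, and all but at most $r$ prefer any given old member of $[s]$ to it. Moreover, every old $u\in[s]$ satisfies $a\to u\to b$, since voters $2,\dots,m$ place $a$ above all old alternatives and $u$ has at least $m-r\ge\ell$ good scores. So the Smith set, a nonempty subset of $[s]$, meets $\{a,b,c\}$. By Lemma~\ref{lem:cycle} it contains $b$ along with $a$ and $c$, and therefore it equals $[s]$.

Given the rankings of the old alternatives, there are at most $n^{3m}$ extensions, all equally likely. Hence $\P(S_{m,n}=[s])\ge n^{-3m}\P(\mathcal T)$. Taking the supremum over $p$ and $r$ and multiplying by $\binom ns$ gives the first assertion. The second follows from Theorem~\ref{thm:upper} and $n^{-3m/n}\ge1-3m(\ln n)/n$.

\section{The Probability of a Hamiltonian Cycle}\label{sec:ham}
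We now prove Theorem~\ref{thm:ham}. The bound \eqref{eq:small} covers very small and very large dominating sets, and the following lemma excludes the rest.

\begin{lemma}\label{lem:middle}
Let $0<\delta<1/2$ and $\varepsilon=4^{-1/\delta}/(2m)$. The probability that some dominating set has size in $[\delta n,(1-\delta)n]$ is at most $2(1-\varepsilon^m)^n+2^{-n}$.
\end{lemma}

\begin{proof}
For each voter, cut $[0,1)$ into three intervals labeled $A,B,C$, of respective lengths $\varepsilon$, $1-2\varepsilon$, $\varepsilon$. Arrange them from left to right in that voter's order in \eqref{eq:cycle}. Let $A$ be the set of alternatives all of whose scores fall in intervals labeled $A$, and define $B$ and $C$ likewise. These three sets are cyclic.

Each of $A$ and $C$ is empty with probability $(1-\varepsilon^m)^n$. Each alternative independently lies outside $B$ with probability at most $2m\varepsilon=4^{-1/\delta}$. A union bound over sets of alternatives gives
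\[
\P(n-|B|\ge\delta n)\le2^n\bigl(4^{-1/\delta}\bigr)^{\delta n}=2^{-n}.
\]
If none of these three events occurs, Lemma~\ref{lem:cycle} shows that every dominating set contains $B$ or avoids it. Its size is then more than $(1-\delta)n$ or less than $\delta n$.
\end{proof}

Fix $0<\delta<1/2$ with $\lambda_\ell\delta^\beta\le1/2$, and fix an integer $k\ge1$. For $k\le s\le\delta n$, the bound \eqref{eq:small} gives $d_s=d_{n-s}\le\lambda_\ell^k(s/n)^{\beta k}2^{k-s}$. Since $\sum_s s^{\beta k}2^{-s}$ converges, summing over $s$ and adding Lemma~\ref{lem:middle} yields
\begin{equation}\label{eq:tail}
\P\bigl(\text{some dominating set has size in }[k,n-k]\bigr)=O_{\ell,k}(n^{-\beta k}).
\end{equation}
The case $k=1$ says that $\P(S_{m,n}\ne[n])=O_\ell(n^{-\beta})$. Conversely, $\P(S_{m,n}\ne[n])\ge\P(|S_{m,n}|=1)=\Omega_\ell(n^{-\beta})$ by Theorem~\ref{thm:fixed}. This proves Theorem~\ref{thm:ham}.

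\begin{remark}
Since $k$ is arbitrary, \eqref{eq:tail} contains the superpolynomial decay of $\P(|S_{m,n}|=s)$ for $\min\{s,n-s\}\to\infty$. Lemma~\ref{lem:middle} gives the exponential decay when this minimum is $\Theta(n)$.

The case $k=2$ identifies the constant in Theorem~\ref{thm:ham}. Dominating sets of sizes $1$ and $n-1$ correspond to a Condorcet winner and a Condorcet loser. Placing these two in disjoint groups of size $\lfloor n/2\rfloor$ shows that both exist with probability at most $n^2q_{\lfloor n/2\rfloor}^2=O_\ell(n^{-2\beta})$. Thus $\P(S_{m,n}\ne[n])=2d_1+O_\ell(n^{-2\beta})$. By Sauermann's formula $d_1=(c_\ell+o(1))n^{-\beta}$~\cite[Theorem~1]{Sauermann}, which we use only here, this equals $(2c_\ell+o(1))n^{-\beta}$.
\end{remark}

\section{Proofs of Technical Lemmas}\label{sec:lemmas}

\subsection{Finiteness of $c_\ell$}\label{sec:finite}
This fact is contained in~\cite[Lemma~3]{Sauermann}, and one substitution proves it. By symmetry, restrict to $w_1\ge\dots\ge w_m$ at the cost of a factor $m!$. Put $w_\ell=u$ and $w_j=ut_j$ for $j\ne\ell$. The Jacobian is $u^{m-1}$, we have $t_j\ge1$ for $j<\ell$ and $t_j\le1$ for $j>\ell$, and $\sigma_\ell(\mathbf w)\ge u^\ell t_1\cdots t_{\ell-1}$. Since $\gamma>1$,
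\[
c_\ell\le m!\int_{[1,\infty)^{\ell-1}}\int_0^\infty u^{m-1}e^{-u^\ell t_1\cdots t_{\ell-1}}\,\d u\,\d\mathbf t
=\frac{m!\,\Gamma(\gamma)}{\ell}\left(\int_1^\infty t^{-\gamma}\,\d t\right)^{\ell-1}<\infty .
\]

\subsection{Proof of Lemma~\ref{lem:iso}}\label{sec:iso}
We claim no novelty for this inequality, which is due in substance to Harper~\cite{Harper}. Reducing to two-valued coordinates and then perturbing an extremizer is also an established strategy; compare~\cite{Harper,Hoeffding,OUQ}.

Keep $\ell$ and $\alpha$ fixed. Write
\[
z(f)=\bigl(\P(f\le0),\P(f\ge\ell)\bigr),\qquad \Phi(a,b)=a^\alpha b^{1-\alpha},
\]
and let $M_k$ be the supremum of $\Phi(z(f))$ over all admissible functions of $k$ independent variables, with arbitrary laws. A \emph{section} of $f$ is obtained by fixing one or more coordinates.

\medskip\noindent\emph{Step 1: two values per coordinate.}
As the law of one coordinate varies, $z(f)$ ranges over the convex hull of the points $z(h)$, where $h$ runs through the sections in that coordinate. Since $\Phi$ is nondecreasing in each variable, its maximum over this polygon is attained on an edge, that is, by a law supported on at most two values. Treating the coordinates in turn, we may take the domain to be $\{0,1\}^k$, with $\P(x_j=1)=p_j$. There are only finitely many possibilities for the sets $\{f\le0\}$ and $\{f\ge\ell\}$, so by compactness $M_k$ is attained by such a pair $(f,\mathbf p)$. Call any such pair a \emph{maximizer}.

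The values of an admissible function of $k$ variables differ by at most $k$, so $M_{\ell-1}=0$, whereas $M_\ell>0$. Write $|\mathbf x|=x_1+\dots+x_k$. We prove the following for every $k\ge\ell$.
\begin{quote}
If $M_k>M_{k-1}$, then there is a maximizer with $f=|\mathbf x|-r$, $0\le r\le k-\ell$, and $p_1=\dots=p_k\in(0,1)$. Moreover, $M_{k+1}>M_k$.
\end{quote}
By induction this applies to $k=m$ and gives $M_m\le\zeta_\ell(\alpha)$, as required.

\medskip\noindent\emph{Step 2: first-order conditions.}
Assume $M_k>M_{k-1}$. Let $(f,\mathbf p)$ be any maximizer, with $z(f)=(a,b)$. Then $a,b>0$, and $0<p_j<1$ for all $j$ because no coordinate can be deleted. For a function $g$ of some of the coordinates, put
\[
\Lambda(g)=\frac{\alpha}{a}\,\P(g\le0)+\frac{1-\alpha}{b}\,\P(g\ge\ell)-1 .
\]
This is the derivative of $\ln\Phi$ at $z(f)$ in the direction $z(g)-z(f)$. The points $z(g)$ with $\Lambda(g)=0$ lie on one line $T$ of negative slope through $z(f)$.

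Let $h_0\le h_1$ be the two sections of $f$ in one coordinate. Varying the law of that coordinate shows that
\begin{equation}\label{eq:first}
\Lambda(h_0)=\Lambda(h_1)=0 .
\end{equation}
Furthermore, for every admissible function $h$ of the other coordinates,
\begin{equation}\label{eq:insert}
\Lambda(h)\le0\qquad\text{if}\quad h_0\le h\le h_1\quad\text{or}\quad h_1\le h\le h_0+1 .
\end{equation}
Indeed, giving the coordinate a third value with section $h$, in the appropriate position, preserves admissibility. If $\Lambda(h)>0$, then assigning small probability to this value would increase $\Phi$ beyond $M_k$.

\medskip\noindent\emph{Step 3: every maximizer has equal $p_j$.}
Consider any two coordinates, say the first and the second. Put $p=p_1$ and $q=p_2$, and let $f_{xy}$ be the section at $(x_1,x_2)=(x,y)$. Applying \eqref{eq:first} in both coordinates gives
\begin{equation}\label{eq:product}
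\Lambda(f_{xy})=\kappa\,(x-p)(y-q)
\end{equation}
for some real $\kappa$.

We claim that $\kappa\ne0$. Otherwise $z(f_{00})$, $z(f_{10})$ and $z(f_{11})$ lie on $T$, and $z(f)$ lies between the first and the last because $f_{00}\le f\le f_{11}$. So $z(f)$ is a convex combination of $z(f_{00})$ and $z(f_{10})$, or of $z(f_{10})$ and $z(f_{11})$. Either pair of sections forms an admissible function of $k-1$ variables, contradicting $M_k>M_{k-1}$.

Let $g^-=\min(f_{10},f_{01})$ and $g^+=\max(f_{10},f_{01})$. List the sections in the first coordinate by their restrictions to $x_2=0$ and $x_2=1$, so that $h_0=(f_{00},f_{01})$ and $h_1=(f_{10},f_{11})$. Put $h^\pm=(g^\pm,f_{11})$. Since $f_{00}\le g^\pm\le f_{00}+1$ and $g^\pm\le f_{11}\le g^\pm+1$, the functions $h^\pm$ are admissible and
\[
h_0\le h^-\le h_1\le h^+\le h_0+1 .
\]
By \eqref{eq:first} and \eqref{eq:insert}, $\Lambda(h^\pm)\le\Lambda(h_1)$, which means $\Lambda(g^\pm)\le\Lambda(f_{10})$. Exchanging the two coordinates gives $\Lambda(g^\pm)\le\Lambda(f_{01})$. But $\Lambda(g^-)+\Lambda(g^+)=\Lambda(f_{10})+\Lambda(f_{01})$, so all four numbers are equal. Now \eqref{eq:product} gives $(1-p)q=p(1-q)$, that is, $p=q$.

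\medskip\noindent\emph{Step 4: symmetry.}
Step 3 also shows that $\Lambda(h^+)=0$. Thus $z(h_0)$, $z(f)$, $z(h_1)$, $z(h^+)$ lie on $T$ in this order, and
\[
z(f)=(1-p')\,z(h_0)+p'\,z(h^+)
\]
for some $p'\in[0,1]$. Replacing $h_1$ by $h^+$ and $p$ by $p'$ gives another maximizer. Applying Step 3 to it, we get $p'=q=p$. Hence $z(h^+)=z(h_1)$, and so $z(g^+)=z(f_{10})$. Since $g^+\ge f_{10}$ and every point has positive probability, $\{g^+\le0\}=\{f_{10}\le0\}$. By symmetry this set also equals $\{f_{01}\le0\}$.

Therefore $\{f\le0\}$ is invariant under all transpositions of coordinates. As $f$ is nondecreasing, this set is $\{|\mathbf x|\le r\}$ for some integer $r\ge0$. Admissibility gives $\{f\ge\ell\}\subseteq\{|\mathbf x|\ge r+\ell\}$. So $r\le k-\ell$, and $(|\mathbf x|-r,\mathbf p)$ is a maximizer as well.

\medskip\noindent\emph{Step 5: one more coordinate helps.}
Now take $f=|\mathbf x|-r$, and write $\pi_k(i)=\P(\Bin(k,p)=i)$. Here $h_1=h_0+1$, so \eqref{eq:first} reads
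\[
\frac{\alpha}{a}\,\pi_{k-1}(r)=\frac{1-\alpha}{b}\,\pi_{k-1}(r+\ell-1).
\]
Both sides are positive. The ratio $\pi_k(i)/\pi_{k-1}(i)=k(1-p)/(k-i)$ is strictly increasing for $0\le i\le k-1$, and $\ell\ge2$. Hence
\[
\Lambda(f+1)=\frac{1-\alpha}{b}\,\pi_k(r+\ell-1)-\frac{\alpha}{a}\,\pi_k(r)>0 .
\]
So the admissible function $f+x_{k+1}$, with $\P(x_{k+1}=1)$ small and positive, shows that $M_{k+1}>M_k$. This completes the proof of Lemma~\ref{lem:iso}.\qed

\end{document}
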